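\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\U}{\mathbb U}
\newcommand{\V}{\mathbb V}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\St}{\mathscr S}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,{\rm d}}

\title[Viscoelastic ribbons with arbitrary moduli]{Viscoelastic von K\'arm\'an ribbons with arbitrary moduli: memory effects and optimal convergence rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{74D10, 74K10, 74K20, 35Q74, 49J45}
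\keywords{Viscoelasticity, dimension reduction, metric gradient flows, fading memory, error estimates.}

\begin{document}

\begin{abstract}
We study quasistatic von K\'arm\'an plates of Kelvin--Voigt type on a strip of width $\eps\to0$. Friedrich and Machill \cite{FM22} derived a one-dimensional Kelvin--Voigt model under compatibility conditions on the elastic and viscous moduli and for well-prepared initial data. We remove both assumptions. For arbitrary anisotropic moduli, solutions and their time-discrete approximations converge to the unique solution of a ribbon model with fading memory, and we give a necessary and sufficient condition for this model to reduce to the one in \cite{FM22}. For positive definite viscosity and regular data, we prove error bounds of order $\sqrt\eps+\tau$ for the strains and $\eps+\tau$ for the displacements, where $\tau$ is the time step. Both powers of $\eps$ are optimal.
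\end{abstract}

\maketitle

\section{Introduction}

One-dimensional theories for ribbons have been studied since the work of {\sc Sadowsky} and {\sc Wunderlich}. In the von K\'arm\'an regime, they were justified by {\sc Freddi, Hornung, Mora, and Paroni} \cite{FHMP}, who computed the $\Gamma$-limit of the plate energy on a narrow strip. In this static problem, the strain components which are not determined by the one-dimensional displacements are removed by minimization. In a viscoelastic material, these components enter both the energy and the dissipation, and the two need not have the same minimizers. The purpose of this paper is to identify the resulting evolution and to quantify how well it approximates the plate.

Our starting point is the plate model derived by {\sc Friedrich and Kru\v z\'ik} \cite{FK} from three-dimensional viscoelasticity. On the strip $S_\eps=(-\frac l2,\frac l2)\times(-\frac\eps2,\frac\eps2)$, the in-plane displacement $u$ and the out-of-plane displacement $v$ solve
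\begin{equation}\label{eq:plate}
\begin{cases}
-\operatorname{div}N=g^{2D},\qquad -\operatorname{div}(N\nabla v)+\frac1{12}\operatorname{div}\operatorname{div}M=f^{2D},\\[2pt]
N=(\C_W+\C_R\partial_t)\big(e(u)+\frac12\nabla v\otimes\nabla v\big),\qquad M=(\C_W+\C_R\partial_t)\nabla^2v.
\end{cases}
\end{equation}
Here, $e(u)$ is the symmetric gradient, and $\C_W$ and $\C_R$ are the tensors of elastic and viscous moduli. The short sides of the strip are clamped and the long sides are free.

{\sc Friedrich and Machill} \cite[Theorem 2.3]{FM22} proved that, along subsequences, solutions of \eqref{eq:plate} and their time-discrete approximations converge to solutions of a one-dimensional Kelvin--Voigt system. Their proof uses evolutionary $\Gamma$-convergence \cite{AGS,SS} and needs two assumptions. First, the initial data have to form a recovery sequence for the static $\Gamma$-limit. Second, the moduli have to satisfy one of two compatibility conditions, called (H1) and (H2). For isotropic materials, (H1) means that the elastic and viscous Poisson ratios vanish in the limit. Under (H2), the viscosity in the direction of the width vanishes. The subsequent derivation of the same system from three dimensions \cite{FM23} is also essentially restricted to zero Poisson ratio.

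Related problems indicate what to expect in general. In the linear theory, Kelvin--Voigt laws acquire memory under homogenization \cite{FS} and, as shown by {\sc Licht} \cite{Licht}, under dimension reduction. In \cite{TOL} this effect is described by an additional state variable, see also \cite{TOLW} for plates and beams. {\sc Panasenko and Stavre} \cite{PS} proved error estimates for a linear laminated strip with periodic conditions in the longitudinal direction. The closest nonlinear result is the recent derivation of a bending theory for viscoelastic rods by {\sc Neukamm and Richter} \cite{NR}. They treat general moduli by keeping the correctors as unknowns, prove uniqueness for the limit, and give a sufficient compatibility condition under which the correctors can be eliminated. Their convergence theorems concern a different regime, are qualitative, and assume convergence of the initial energies.

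We adopt from these works the idea of enlarging the state space, and we obtain the following results for \eqref{eq:plate}.
\begin{itemize}
\item[(a)] Continuous and time-discrete solutions converge for all positive definite moduli and all weakly convergent initial data. The degenerate viscosities of (H2) are also allowed. A lack of strong convergence at the initial time decays exponentially (Theorem \ref{thm:conv}).
\item[(b)] For a fixed material and regular data, the error is $O(\sqrt\eps+\tau)$ for the strains and $O(\eps+\tau)$ for the displacements. No smallness of the data is needed, and both powers of $\eps$ are optimal (Theorem \ref{thm:rates}).
\item[(c)] For well-prepared data, the limit is always the system of \cite{FM22} if and only if an explicit algebraic condition holds. This condition is strictly weaker than both (H1) and (H2) (Theorem \ref{thm:comp}).
\end{itemize}
To illustrate the limit, consider an isotropic material, $\C_*q=2\mu_*q+\lambda_*(\operatorname{tr}q){\rm Id}$ for $*=W,R$, and set $c_*=2\mu_*+\lambda_*$ and $\nu_*=\lambda_*/c_*$. For well-prepared data, the in-plane displacements $\xi_1,\xi_2$, the deflection $w$, and the twist $\theta$ solve
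\begin{equation}\label{eq:iso}
\begin{cases}
-\big(\mathcal A(\xi_1'+\frac12|w'|^2)\big)'=g_1,\qquad \frac1{12}(\mathcal A\xi_2'')''=g_2,\\[2pt]
-\big(w'\mathcal A(\xi_1'+\frac12|w'|^2)\big)'+\frac1{12}(\mathcal Aw'')''=f,\qquad (\mu_W\theta'+\mu_R\partial_t\theta')'=0,
\end{cases}
\end{equation}
where
\[
\mathcal Ah(t)=c_W(1-\nu_W^2)h(t)+c_R(1-\nu_R^2)\partial_th(t)+c_W(\nu_W-\nu_R)^2\int_0^te^{-\frac{c_W}{c_R}(t-s)}\partial_th(s)\dd s.
\]
Thus, the ribbon is of Kelvin--Voigt type exactly if the two Poisson ratios agree.

Our strategy is to regard the two- and one-dimensional problems as ordinary differential equations in Hilbert spaces. As in \cite{BFM}, we pass to the limit in the weak formulation rather than in the local slopes. The main observation for (a) is that the difference between the two-dimensional strain and its limit is asymptotically a linearized strain, even if it converges to zero only weakly. It can therefore be used as a test function. For (b), we treat the plate as a nonconforming Galerkin approximation of the ribbon, and we adapt Strang's lemma and the Aubin--Nitsche duality argument from finite element theory, see \cite{Ciarlet}. The rate $\sqrt\eps$ is caused by a boundary layer at the clamped ends, a phenomenon well known for linearly elastic plates \cite{MN}. We do not address the simultaneous limit from three dimensions.

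Section \ref{sec:model} contains the models and the statements of the results. In Section \ref{sec:prop} we derive estimates which are uniform in $\eps$, and in Section \ref{sec:rel} we compare two- and one-dimensional states. The theorems are proved in Section \ref{sec:proofs}.

\subsection*{Notation}
We set $I=(-\frac l2,\frac l2)$, $J=(-\frac12,\frac12)$, $S=I\times J$, $\Gamma=\partial I\times J$, and $I_\eps=\{x_1\in I:\operatorname{dist}(x_1,\partial I)<\eps\}$. Functions on $I$ are also regarded as functions on $S$. We write $\overline h=\int_Jh\dd x_2$, a prime for ${\rm d}/{\rm d}x_1$, and a dot for $\partial_t$. The space $\M=\R^{2\times2}_{\rm sym}$ carries the Frobenius product, and $\odot$ is the symmetrized tensor product. On $\HH=L^2(S;\M\times\M)$ we use the scalar product
\[
\la(m,\kappa),(\tilde m,\tilde\kappa)\ra=\int_Sm:\tilde m+\frac1{12}\int_S\kappa:\tilde\kappa
\]
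with norm $\|\cdot\|$. Linear maps on $\M$ act on both components. For functions on $S$ with values in a Euclidean space, we define
\[
\|h\|_1^2=\|h\|^2_{L^2(S)}+\|\partial_1h\|^2_{L^2(S)},\qquad \|h\|_{-1}=\sup\Big\{\int_Sh\cdot k:\ \|k\|_1\le1\Big\},
\]
and we set $\HH^1=\{F\in\HH:\|F\|_1<\infty\}$. Note that no derivative in $x_2$ is involved.

\section{The model and main results}\label{sec:model}

\subsection{The two-dimensional setting}\label{sec:2d}
We use the scaling and the boundary conditions of \cite{FM22}. For $\eps>0$, a state is a pair $z=(y,w)$ on $S$, where $y(x)=(u_1,\eps u_2)(x_1,\eps x_2)$ and $w(x)=v(x_1,\eps x_2)$. We define
\[
E^\eps y=\begin{pmatrix}\partial_1y_1&\frac{\partial_1y_2+\partial_2y_1}{2\eps}\\ \frac{\partial_1y_2+\partial_2y_1}{2\eps}&\frac{\partial_2y_2}{\eps^2}\end{pmatrix},\qquad
K_\eps z=\begin{pmatrix}\partial_{11}w&\frac{\partial_{12}w}{\eps}\\ \frac{\partial_{12}w}{\eps}&\frac{\partial_{22}w}{\eps^2}\end{pmatrix},\qquad
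P_\eps z=\Big(\partial_1w,\frac{\partial_2w}\eps\Big),
\]
and $E_\eps z=E^\eps y$. The set of admissible states is $\St_\eps=\hat z_\eps+X_\eps$, where
\begin{gather*}
X_\eps=\{(y,w)\in W^{1,2}(S;\R^2)\times W^{2,2}(S):\ y=0,\ w=\partial_1w=0\text{ on }\Gamma\},\\
\hat z_\eps=\big((\hat u_1-x_2\hat u_2',\hat u_2),\hat v\big),\qquad \hat u_1\in W^{1,2}(I),\quad \hat u_2,\hat v\in W^{2,2}(I).
\end{gather*}
As only boundary values matter, we may and do assume that $\hat u_1,\hat u_2,\hat v$ are polynomials. For $p\in L^4(S;\R^2)$, we introduce
\begin{equation}\label{eq:GH}
\begin{gathered}
L_\eps z=(E_\eps z,K_\eps z),\qquad |\varphi|_\eps=\|L_\eps\varphi\|,\\
G_\eps(z)=L_\eps z+\big(\tfrac12P_\eps z\otimes P_\eps z,0\big),\qquad H_\eps(\varphi|p)=L_\eps\varphi+(p\odot P_\eps\varphi,0).
\end{gathered}
\end{equation}
Thus, $G_\eps(z)\in\HH$ consists of the membrane strain and the curvature, and its derivative in direction $\varphi\in X_\eps$ is $H_\eps(\varphi|P_\eps z)$.

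The moduli $\C_{W,\eps},\C_{R,\eps}\colon\M\to\M$ are symmetric and positive definite for $\eps>0$. Throughout the paper, we assume that
\begin{equation}\label{eq:moduli}
\C_{W,\eps}\to\C_W,\quad \C_{R,\eps}\to\C_R,\quad \C_W\text{ is positive definite},\quad \ker\C_R\subset\R\,e_2\otimes e_2.
\end{equation}
We call $\C_R$ \emph{nondegenerate} if it is positive definite, and \emph{degenerate} otherwise. Every fixed material is nondegenerate, and the degenerate case is included in order to cover (H2). For $*=W,R$ we write $Q_*(q)=\C_*q:q$ and $\|F\|_*^2=\la\C_*F,F\ra$. For the scaled forces, we assume as in \cite{FM22} that $f_\eps\wto f$ in $L^2(S)$ and $g_\eps\wto g$ in $L^2(S;\R^2)$, where $f$ and $g$ depend only on $x_1$. The load, the energy, and the dissipation distance are given by
\begin{equation}\label{eq:energy}
\begin{gathered}
\ell_\eps(z)=\int_Sf_\eps w+g_\eps\cdot y,\qquad \phi_\eps(z)=\tfrac12\la\C_{W,\eps}G_\eps(z),G_\eps(z)\ra-\ell_\eps(z),\\
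\DD_\eps(z,\tilde z)=\big\|\C_{R,\eps}^{1/2}\big(G_\eps(z)-G_\eps(\tilde z)\big)\big\|.
\end{gathered}
\end{equation}

A \emph{weak solution} with datum $z^0\in\St_\eps$ is a curve $z\in W^{1,2}_{\rm loc}([0,\infty);\St_\eps)$ with $\DD_\eps(z(0),z^0)=0$ whose stress $\Sigma=\C_{W,\eps}G_\eps(z)+\C_{R,\eps}\partial_tG_\eps(z)$ satisfies, for a.e.\ $t$,
\begin{equation}\label{eq:weak}
\la\Sigma,H_\eps(\varphi|P_\eps z)\ra=\ell_\eps(\varphi)\qquad\text{for all }\varphi\in X_\eps.
\end{equation}
A \emph{time-discrete solution} with step $\tau>0$ is given by $Z_{\eps,\tau}(0)=Z^0=z^0$ and $Z_{\eps,\tau}(t)=Z^n$ for $t\in((n-1)\tau,n\tau]$, where
\begin{equation}\label{eq:scheme}
Z^n\ \text{ minimizes }\ \phi_\eps+\tfrac1{2\tau}\DD_\eps^2(\cdot,Z^{n-1})\ \text{ in }\St_\eps.
\end{equation}
To treat both notions together, we denote the weak solution by $Z_{\eps,0}$.

\subsection{Compactness and limiting variables}
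A one-dimensional state is a tuple $z=(\xi_1,\xi_2,w,\theta,a,b,\gamma)$ in $\St_0=\hat z_0+X_0$, where $\hat z_0=(\hat u_1,\hat u_2,\hat v,0,0,0,0)$ and
\[
X_0=W^{1,2}_0(I)\times W^{2,2}_0(I)\times W^{2,2}_0(I)\times W^{1,2}_0(I)\times L^2(S)^3.
\]
We call $(\xi_1,\xi_2,w,\theta)$ the \emph{displacements} and $(a,b,\gamma)$ the \emph{internal variables}. We set
\[
y=(\xi_1-x_2\xi_2',\xi_2),\qquad E_0z=\begin{pmatrix}\partial_1y_1&a\\a&b\end{pmatrix},\qquad K_0z=\begin{pmatrix}w''&\theta'\\ \theta'&\gamma\end{pmatrix},\qquad P_0z=(w',\theta).
\]
With $\C_{*,0}=\C_*$, $f_0=f$, and $g_0=g$, definitions \eqref{eq:GH} and \eqref{eq:energy}--\eqref{eq:scheme} now also make sense for $\eps=0$. Limits $\eps\to0$ are always taken along an arbitrary null sequence. The following statement is essentially \cite[Proposition 2.1]{FM22}, see also \cite[Lemma 2.1]{FHMP}. We recall the argument in Section \ref{sec:rel}.

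\begin{proposition}[Compactness]\label{prop:comp}
Let $z_\eps=(y_\eps,w_\eps)\in\St_\eps$ with $\sup_\eps\|G_\eps(z_\eps)\|<\infty$. Then there are a subsequence and $z\in\St_0$ such that
\begin{equation}\label{eq:displ}
y_\eps\wto y\text{ in }W^{1,2}(S;\R^2),\quad w_\eps\wto w\text{ in }W^{2,2}(S),\quad P_\eps z_\eps\wto P_0z\text{ in }W^{1,2}(S;\R^2),
\end{equation}
as well as $L_\eps z_\eps\wto L_0z$ and $G_\eps(z_\eps)\wto G_0(z)$ in $\HH$. If one of the last two convergences is strong, then all of them are strong.
\end{proposition}

We write $z_\eps\wto z$ if $G_\eps(z_\eps)\wto G_0(z)$, and $z_\eps\to z$ if $G_\eps(z_\eps)\to G_0(z)$. Since $G_0$ is injective, $z_\eps\wto z$ implies \eqref{eq:displ}. By compact embeddings, \eqref{eq:displ} in turn implies
\begin{equation}\label{eq:L4}
P_\eps z_\eps\to P_0z\ \text{ in }L^4(S;\R^2),\qquad \ell_\eps(z_\eps)\to\ell_0(z).
\end{equation}

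\subsection{Equations of viscoelastic ribbons in 1D}
Let $\eps=0$ and write $G_0(z)=(m,\kappa)$ and $\Sigma=(N,M)$, so that
\[
m_{11}=\xi_1'-x_2\xi_2''+\tfrac12|w'|^2,\qquad N=\C_Wm+\C_R\dot m,\qquad M=\C_W\kappa+\C_R\dot\kappa.
\]
Varying the internal variables and the displacements separately, we see that \eqref{eq:weak} is equivalent to
\begin{equation}\label{eq:internal}
N_{12}=N_{22}=M_{22}=0\quad\text{a.e.\ in }S,
\end{equation}
together with the following equations in the sense of distributions on $I$:
\begin{equation}\label{eq:balance}
-\big(\overline{N_{11}}\big)'=g_1,\quad -\big(\overline{x_2N_{11}}\big)''=g_2,\quad -\big(\overline{N_{11}}w'\big)'+\tfrac1{12}\big(\overline{M_{11}}\big)''=f,\quad \big(\overline{M_{12}}\big)'=0.
\end{equation}

\subsection{Effective quadratic forms, memory, and compatibility}
Let $\U^0=\{q\in\M:q_{11}=0\}$ and $\U^1=\R\,e_2\otimes e_2$. Then \eqref{eq:internal} says that $N\perp\U^0$ and $M\perp\U^1$. For $i=0,1$ and $*=W,R$, we define
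\[
Q^i_*(q)=\min_{u\in\U^i}Q_*(q+u),\qquad \V^i_*=\{q:\C_*q\perp\U^i\}=\{q:Q_*(q)=Q^i_*(q)\}.
\]
The symmetric tensor $\C^i_*$ associated with $Q^i_*$ vanishes on $\U^i$ and agrees with $\C_*$ on $\V^i_*$. Moreover, $\V^0_*\subset\V^1_*$ and $\M=\V^i_W\oplus\U^i$. We call $z\in\St_0$ \emph{relaxed} if $G_0(z)\in\V^0_W\times\V^1_W$ a.e.\ in $S$. For given displacements, there is exactly one relaxed state.

The model of \cite{FM22} consists of \eqref{eq:balance} with the Kelvin--Voigt law
\begin{equation}\label{eq:KV}
N=\C^0_Wm+\C^0_R\dot m,\qquad M=\C^1_W\kappa+\C^1_R\dot\kappa,
\end{equation}
which involves only the displacements. Its energy $\phi^{\rm KV}$ and its distance $\DD^{\rm KV}$ arise from $\phi_0$ and $\DD_0$ by using $Q^0_*$ in the membrane term and $Q^1_*$ in the bending term. In general, \eqref{eq:KV} has to be corrected as follows.

\begin{proposition}[Memory]\label{prop:memory}
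Let $\C_R$ be nondegenerate, let $z$ be a weak solution for $\eps=0$, and let $(q,\sigma,i)$ be either $(m,N,0)$ or $(\kappa,M,1)$. Denote by $\Pi_*$ the projection onto $\V^i_*$ along $\U^i$, and by $A_*\colon\U^i\to\U^i$ the symmetric operator associated with $Q_*|_{\U^i}$. Set $\Delta=\Pi_R-\Pi_W\colon\M\to\U^i$ and $B=A_R^{-1}A_W$. Then
\[
\sigma(t)=\C^i_Wq(t)+\C^i_R\dot q(t)+\Delta^TA_W\Big(e^{-tB}(q-\Pi_Wq)(0)+\int_0^te^{-(t-s)B}\Delta\dot q(s)\dd s\Big).
\]
\end{proposition}

\begin{proof}
Let $u=q-\Pi_Wq$, so that $\dot q-\Pi_R\dot q=\dot u-\Delta\dot q$. The condition $\sigma\perp\U^i$ reads $A_Wu+A_R(\dot u-\Delta\dot q)=0$. Hence, $u(t)$ is the term in large parentheses. For $r\in\M$, using $\sigma\perp\U^i$ and $\Pi_Rr=\Pi_Wr+\Delta r$, we get $\sigma:r=\sigma:\Pi_Rr=\C^i_Wq:r+A_Wu:\Delta r+\C^i_R\dot q:r$.
\end{proof}

As $\Delta$ vanishes on $\U^i$, the internal variables enter this formula only through their initial values. Thus, \eqref{eq:balance} becomes a closed one-dimensional system for the displacements. In the isotropic case, $\Delta q=(\nu_W-\nu_R)q_{11}e_2\otimes e_2$, and for relaxed data we obtain \eqref{eq:iso}. The relevant compatibility condition turns out to be
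\begin{equation}\label{eq:H}
\V^0_W\subset\V^0_R\quad\text{and}\quad \V^1_W\subset\V^1_R,\tag{\textbf{H}}
\end{equation}
i.e., the minimizers defining $Q^0_W$ and $Q^1_W$ are also minimizers for $Q^0_R$ and $Q^1_R$.

\subsection{Main results}
The number $\eps_0>0$ below is fixed in Lemma \ref{lem:uniform} and does not depend on the initial data. Our first statement is preparatory. It shows in particular that the weak solutions considered here are the curves of maximal slope considered in \cite{FM22}.

\begin{theorem}[Solutions in 2D and 1D]\label{thm:wp}
Let $\eps\in[0,\eps_0]$ and $z^0\in\St_\eps$. Time-discrete solutions exist for all $\tau>0$. There is exactly one weak solution $z$. It lies in $C^1([0,\infty);\St_\eps)$ and satisfies
\begin{equation}\label{eq:EI}
\phi_\eps(z(t))+\int_0^t\big\|\C_{R,\eps}^{1/2}\partial_tG_\eps(z)\big\|^2\dd s=\phi_\eps(z(0))\qquad\text{for all }t\ge0.
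\end{equation}
If $\C_{R,\eps}$ is positive definite, $z$ is the unique curve of maximal slope for $\phi_\eps$ with respect to $|\partial\phi_\eps|_{\DD_\eps}$ starting from $z^0$.
\end{theorem}

We denote by $\beta>0$ the largest number such that $\beta Q_R\le Q_W$.

\begin{theorem}[Passage from 2D to 1D]\label{thm:conv}
Let $z^0_\eps\in\St_\eps$ and $z^0\in\St_0$ with $z^0_\eps\wto z^0$, and set $d_0=\limsup_{\eps\to0}\|G_\eps(z^0_\eps)-G_0(z^0)\|_R$. Let $z$ be the one-dimensional weak solution with datum $z^0$. Let $\tau_\eps\ge0$ with $\tau_\eps\to0$, and let $Z_\eps=Z_{\eps,\tau_\eps}$ be weak or time-discrete solutions with data $z^0_\eps$.
\begin{itemize}
\item[(i)] {\rm (Weak convergence)} For every $t\ge0$, the displacements of $Z_\eps(t)$ converge to those of $z(t)$ in the sense of \eqref{eq:displ}. If $\C_R$ is nondegenerate, then $Z_\eps(t)\wto z(t)$.
\item[(ii)] {\rm (Strong convergence)} For every $t\ge0$,
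\[
\limsup_{\eps\to0}\|G_\eps(Z_\eps(t))-G_0(z(t))\|_R\le e^{-\beta t}d_0.
\]
If $d_0=0$, then $Z_\eps(t)\to z(t)$ for every $t>0$.
\item[(iii)] {\rm (Fixed time step)} Let $\tau>0$ and let $Z_{\eps,\tau}$ be time-discrete solutions with data $z^0_\eps$. There are a subsequence and a one-dimensional time-discrete solution $Z_{0,\tau}$ with datum $z^0$ such that $Z_{\eps,\tau}(t)\wto Z_{0,\tau}(t)$ for all $t\ge0$. If $d_0=0$, the convergence is strong for $t>0$.
\end{itemize}
\end{theorem}

Every sequence of initial data with bounded energy has a subsequence to which the theorem applies, see Lemma \ref{lem:uniform}(iv). We now turn to rates.

\begin{theorem}[Optimal error estimates]\label{thm:rates}
Suppose that the moduli and the scaled forces do not depend on $\eps$. Let $z^0\in\St_0$ with $G_0(z^0)\in\HH^1$. Then there are $z^0_\eps\in\St_\eps$ and $C_0>0$ such that
\begin{equation}\label{eq:data}
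\|G_\eps(z^0_\eps)-G_0(z^0)\|\le C_0\sqrt\eps,\qquad \|G_\eps(z^0_\eps)-G_0(z^0)\|_{-1}\le C_0\eps.
\end{equation}
For any such data, let $Z_{\eps,\tau}=(y_{\eps,\tau},w_{\eps,\tau})$ be corresponding solutions, and let $z$ be the one-dimensional weak solution with datum $z^0$. For every $T>0$ there is $C>0$ such that {\rm (i)} and {\rm (ii)} hold for all $t\in[0,T]$, $\eps\in(0,\eps_0]$, and $\tau\ge0$.
\begin{itemize}
\item[(i)] {\rm (Strains)} We have $\|G_\eps(Z_{\eps,\tau}(t))-G_0(z(t))\|\le C(\sqrt\eps+\tau)$. For $\tau=0$, the stresses satisfy $\|\Sigma_\eps(t)-\Sigma(t)\|\le C\sqrt\eps$.
\item[(ii)] {\rm (Displacements)} At time $t$,
\[
\|y_{\eps,\tau}-y\|_{L^2(S)}+\|w_{\eps,\tau}-w\|_{W^{1,2}(S)}+\|\tfrac1\eps\partial_2w_{\eps,\tau}-\theta\|_{L^2(S)}\le C(\eps+\tau).
\]
\item[(iii)] {\rm (Optimality)} Suppose that $(\C_R^{-1}(e_1\otimes e_1))_{22}\ne0$, i.e., the viscous Poisson ratio is not zero. For zero initial and boundary data, $g=0$, and $f=1$, there are $c,t_0,\eps_1>0$ such that for all $t\in[0,t_0]$ and $\eps\in(0,\eps_1]$
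\[
\|G_\eps(Z_{\eps,0}(t))-G_0(z(t))\|\ge ct\sqrt\eps,\qquad \|w_{\eps,0}(t)-w(t)\|_{L^2(S)}\ge ct\eps.
\]
\end{itemize}
\end{theorem}

\begin{theorem}[Validity of the Kelvin--Voigt ribbon model]\label{thm:comp}
The following are equivalent.
\begin{itemize}
\item[(a)] Condition \eqref{eq:H} holds.
\item[(b)] For all forces, boundary data, and relaxed initial data, the displacements of the one-dimensional weak solution solve \eqref{eq:balance} with the law \eqref{eq:KV}.
\end{itemize}
In this case, one-dimensional weak and time-discrete solutions with relaxed data stay relaxed, and the latter are time-discrete solutions for $\phi^{\rm KV}$ and $\DD^{\rm KV}$.
\end{theorem}

\begin{rem}[Comparison with \cite{FM22}]
In \cite[Theorem 2.3]{FM22}, the initial displacements are assumed to converge, with $\phi_\eps(z^0_\eps)$ tending to the value of $\phi^{\rm KV}$ at the limit. Every weak cluster point $z^0$ of $(z^0_\eps)_\eps$ then satisfies $\phi_0(z^0)\le\phi^{\rm KV}(z^0)$. Hence, $z^0$ is relaxed and $\|G_\eps(z^0_\eps)\|_W\to\|G_0(z^0)\|_W$, so that $z^0_\eps\to z^0$ and $d_0=0$.

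Condition (H1) states that $\V^1_*=\{q_{22}=0\}$ and $\V^0_*=\R\,e_1\otimes e_1$ for $*=W,R$. Condition (H2) states that $\V^1_R=\M$ and $\V^0_W\subset\V^0_R=\{q_{12}=0\}$. Both imply \eqref{eq:H}, so Theorems \ref{thm:conv} and \ref{thm:comp} contain the three convergence statements of \cite[Theorem 2.3]{FM22}. Condition \eqref{eq:H} also holds, for example, whenever $\C_R$ is a multiple of $\C_W$. If \eqref{eq:H} fails, Theorems \ref{thm:conv} and \ref{thm:comp} and Lemma \ref{lem:recovery} provide well-prepared data for which the limit does not solve the system of \cite{FM22}.
\end{rem}

\section{Properties of energies and dissipation distances}\label{sec:prop}

\subsection{Uniform estimates}
Let $T_\eps=\operatorname{diag}(1,\eps)$. For all $\eps\ge0$, the definitions give
\begin{equation}\label{eq:kin}
\partial_1P_\eps z=(K_\eps z)e_1,\quad \partial_2P_\eps z=\eps(K_\eps z)e_2,\quad \nabla w=T_\eps P_\eps z,\quad e(y)=T_\eps(E_\eps z)T_\eps.
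\end{equation}
Moreover, $P_\eps\varphi=0$ on $\Gamma$ for $\varphi\in X_\eps$, and we have $L_\eps\hat z_\eps=L_0\hat z_0$ and $P_\eps\hat z_\eps=P_0\hat z_0$.

\begin{lemma}[Uniform estimates]\label{lem:uniform}
There are $0<\eps_0\le\min\{1,l/4\}$ and $c,C>0$ such that the following holds for all $\eps\in[0,\eps_0]$, $z,\tilde z\in\St_\eps$, $p,\tilde p\in L^4(S;\R^2)$, and $\varphi\in X_\eps$ with displacements $y_\varphi,w_\varphi$:
\begin{itemize}
\item[(i)] $\|y_\varphi\|_{W^{1,2}}+\|w_\varphi\|_{W^{2,2}}+\|P_\eps\varphi\|_{W^{1,2}}\le C|\varphi|_\eps$, and $(X_\eps,|\cdot|_\eps)$ is a Hilbert space.
\item[(ii)] $|\varphi|_\eps\le C(1+\|p\|_{L^4})\|H_\eps(\varphi|p)\|$ and $\|H_\eps(\varphi|p)-H_\eps(\varphi|\tilde p)\|\le C\|p-\tilde p\|_{L^4}|\varphi|_\eps$.
\item[(iii)] $G_\eps(z)-G_\eps(\tilde z)=H_\eps\big(z-\tilde z\,\big|\,\frac12(P_\eps z+P_\eps\tilde z)\big)$.
\item[(iv)] $|z-\hat z_\eps|_\eps+|\phi_\eps(z)|\le C(1+\|G_\eps(z)\|^2)$ and $\phi_\eps(z)\ge c\|G_\eps(z)\|^2-C$.
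\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:kin} and the inequalities of Poincar\'e and Korn on the fixed domain $S$, we have
\[
\|P_\eps\varphi\|_{W^{1,2}}+\|w_\varphi\|_{W^{2,2}}\le C\|K_\eps\varphi\|_{L^2},\qquad \|y_\varphi\|_{W^{1,2}}\le C\|E_\eps\varphi\|_{L^2}.
\]
This gives (i). It also gives $\|p\odot P_\eps\varphi\|_{L^2}\le C\|p\|_{L^4}\|K_\eps\varphi\|_{L^2}$. As $K_\eps\varphi$ is the second component of $H_\eps(\varphi|p)$, we obtain (ii). Item (iii) follows from $p\otimes p-\tilde p\otimes\tilde p=(p+\tilde p)\odot(p-\tilde p)$.

For (iv), let $G_\eps(z)=(m,\kappa)$, $p=P_\eps z$, and $r=1+\|G_\eps(z)\|$. Then $\|p\|_{W^{1,2}}+\|w\|_{W^{2,2}}\le Cr$, and thus $\|E_\eps z\|_{L^2}\le Cr^2$. To absorb the horizontal load, we need a better bound. Integrating $m_{11}=\partial_1y_1+\frac12p_1^2$ over $S$ and using the boundary conditions, we get $\|p_1\|_{L^2}^2\le Cr$. Ladyzhenskaya's inequality yields $\|p_1\|_{L^4}^2\le C\|p_1\|_{L^2}\|p_1\|_{W^{1,2}}\le Cr^{3/2}$. Hence, $\|e(y)\|_{L^2}\le C(r^{3/2}+\eps r^2)$ by \eqref{eq:kin}. Korn's inequality gives $|\ell_\eps(z)|\le C(r^{3/2}+\eps r^2)$, and (iv) follows for small $\eps_0$.
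\end{proof}

For $\Lambda>0$ we write $\St_\eps^\Lambda=\{z\in\St_\eps:|z-\hat z_\eps|_\eps\le\Lambda\}$. By (iv), a bound on $\phi_\eps(z)$ or on $\|G_\eps(z)\|$ implies $z\in\St^\Lambda_\eps$ with $\Lambda$ independent of $\eps$.

\subsection{The velocity field}
In this subsection, $\C_{R,\eps}$ is positive definite. For $z\in\St_\eps$, consider the scalar product
\[
(\varphi,\psi)_z=\la\C_{R,\eps}H_\eps(\varphi|P_\eps z),H_\eps(\psi|P_\eps z)\ra
\]
on $X_\eps$. We define $V_\eps(z)\in X_\eps$ by
\begin{equation}\label{eq:V}
(V_\eps(z),\psi)_z=-D\phi_\eps(z)\psi=\ell_\eps(\psi)-\la\C_{W,\eps}G_\eps(z),H_\eps(\psi|P_\eps z)\ra\quad\text{for all }\psi\in X_\eps.
\end{equation}
Since $\partial_tG_\eps(z)=H_\eps(\dot z|P_\eps z)$, equation \eqref{eq:weak} is equivalent to $\dot z=V_\eps(z)$.

\begin{lemma}[Velocity field]\label{lem:V}
On $\St^\Lambda_\eps$, the distance $\DD_\eps(z,\tilde z)$ is equivalent to $|z-\tilde z|_\eps$, and $\phi_\eps$ and $V_\eps$ are bounded and Lipschitz with respect to $|\cdot|_\eps$. If $\C_{R,\eps}$ is independent of $\eps$, the constants are uniform in $\eps\in[0,\eps_0]$.
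\end{lemma}

\begin{proof}
The claim for $\DD_\eps$ follows from Lemma \ref{lem:uniform}(ii),(iii). By the same lemma, the forms $(\cdot,\cdot)_z$ are uniformly coercive for $z\in\St^\Lambda_\eps$, and both $(\cdot,\cdot)_z$ and $D\phi_\eps(z)$ are bounded and Lipschitz in $z$. Thus, $V_\eps$ is well defined and bounded by the Lax--Milgram lemma. For the Lipschitz bound, subtract the equations \eqref{eq:V} for $z$ and $\tilde z$ and choose $\psi=V_\eps(z)-V_\eps(\tilde z)$.
\end{proof}

\subsection{Regularity in 1D}
Let $z\in\St_0$ and $s\in\{0,1\}$. We call $\Sigma\in\HH$ \emph{$s$-balanced at $z$} if $\la\Sigma,H_0(\psi|P_0z)\ra=s\ell_0(\psi)$ for all $\psi\in X_0$. Equivalently, \eqref{eq:internal} and \eqref{eq:balance} hold with forces $sf$ and $sg$.

\begin{lemma}[Regularity]\label{lem:reg}
Let $\C_R$ be nondegenerate, $z\in\St_0^\Lambda$, $\Psi\in\HH$, and $s\in\{0,1\}$. There is a unique $\varphi\in X_0$ such that $\C_RH_0(\varphi|P_0z)+\Psi$ is $s$-balanced at $z$. If $\Psi\in\HH^1$, then
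\[
\|H_0(\varphi|P_0z)\|_1+\|L_0\varphi\|_1\le C_\Lambda(\|\Psi\|_1+s).
\]
\end{lemma}

\begin{proof}
The Lax--Milgram lemma gives existence, uniqueness, and $|\varphi|_0\le C_\Lambda(\|\Psi\|+s)$. Let $(m,\kappa)=H_0(\varphi|P_0z)$ and $(N,M)=\C_R(m,\kappa)+\Psi$. All bounds below are by $C_\Lambda(\|\Psi\|_1+s)$.

Since $w'\in L^\infty(I)$, equations \eqref{eq:balance} and the $L^2$-bound on $(N,M)$ show that $\overline{N_{11}}$, $\overline{x_2N_{11}}$, $\overline{M_{11}}$, and $\overline{M_{12}}$ are bounded in $W^{1,2}(I)$. By \eqref{eq:internal}, the same is true for the matrices $\overline N$, $\overline{x_2N}$, and $\overline M$. Applying $\C_R^{-1}$, we find that it is true for $\overline m$, $\overline{x_2m}$, and $\overline\kappa$. Now, $m_{11}$ is affine in $x_2$, and $\kappa_{11}$ and $\kappa_{12}$ do not depend on $x_2$. Hence, these three entries are bounded in $\|\cdot\|_1$. As $\C_R$ is positive definite on $\U^0$ and $\U^1$, \eqref{eq:internal} expresses the remaining entries as linear combinations, with constant coefficients, of these three and of the entries of $\Psi$. Finally, $P_0z\odot P_0\varphi$ is bounded in the algebra $W^{1,2}(I)$, which gives the bound on $L_0\varphi$.
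\end{proof}

\section{Relation between 2D and 1D setting}\label{sec:rel}

\subsection{Compactness and recovery sequences}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
By Lemma \ref{lem:uniform}, all sequences in the statement are bounded. We pass to weak limits, which inherit the boundary values. By \eqref{eq:kin}, the limits of $w_\eps$ and $P_\eps z_\eps$ do not depend on $x_2$, the latter has the form $(w',\theta)$, and the first column of the limit of $K_\eps z_\eps$ is $(w'',\theta')$. Moreover, $e(y)_{12}=e(y)_{22}=0$. Thus, $y=(\xi_1-x_2\xi_2',\xi_2)$, where $\xi_1=\overline{y_1}$ and $\xi_2'=-12\,\overline{x_2y_1}$ lie in $W^{1,2}(I)$. The remaining entries of the limit of $L_\eps z_\eps$ define $a,b,\gamma$. By \eqref{eq:L4}, $G_\eps(z_\eps)-L_\eps z_\eps\to G_0(z)-L_0z$ strongly. The last assertion follows from this, \eqref{eq:kin}, and Korn's inequality.
\end{proof}

The next construction is a quantitative version of the ansatz in \cite{FHMP,FM22}.

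\begin{lemma}[Recovery sequences]\label{lem:recovery}
For each $\varphi\in X_0$ there are $\varphi_\eps\in X_\eps$ with $L_\eps\varphi_\eps\to L_0\varphi$. In particular, $\hat z_\eps+\varphi_\eps\to\hat z_0+\varphi$, $P_\eps\varphi_\eps\to P_0\varphi$ in $L^4$, and $\ell_\eps(\varphi_\eps)\to\ell_0(\varphi)$. If $L_0\varphi\in\HH^1$, we can achieve
\begin{equation}\label{eq:recovery}
\|L_\eps\varphi_\eps-L_0\varphi\|\le C\sqrt\eps\,\|L_0\varphi\|_1,\qquad \|L_\eps\varphi_\eps-L_0\varphi\|_{-1}\le C\eps\|L_0\varphi\|_1.
\end{equation}
\end{lemma}

\begin{proof}
By density, a diagonal argument, and Proposition \ref{prop:comp}, it suffices to prove \eqref{eq:recovery}. Let $\varphi=(\xi_1,\xi_2,w,\theta,a,b,\gamma)$ with $\|L_0\varphi\|_1\le1$. Choose $\chi\in C_c^\infty(I)$ with $\chi=1$ on $I\setminus I_\eps$ and $|\chi^{(j)}|\le C\eps^{-j}$ for $j\le2$. We extend each $h\in\{a,b,\gamma\}$ to $W^{1,2}(\R;L^2(J))$ and mollify it in $x_1$ at scale $\eps$. The result $h^\eps$ satisfies
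\begin{equation}\label{eq:moll}
\begin{gathered}
\|h^\eps-h\|_{L^2}+\eps\|\partial_1h^\eps\|_{L^2}+\eps^2\|\partial_{11}h^\eps\|_{L^2}\le C\eps,\\
\sup\nolimits_{x_1}\big(\|h\|_{L^2(J)}+\|h^\eps\|_{L^2(J)}\big)\le C.
\end{gathered}
\end{equation}
Moreover, $\|\theta\|_{W^{2,2}}\le C$, so that $|\theta'|\le C$ and $|\theta|\le C\eps$ on $I_\eps$. We set $h_\eps=\chi h^\eps$ and $\theta_\eps=\chi\theta$, and we define $\varphi_\eps=(y_\eps,w_\eps)\in X_\eps$ by
\[
y_\eps=y+\big(2\eps\,\mathcal Ia_\eps,\ \eps^2\mathcal Ib_\eps\big),\qquad w_\eps=w+\eps x_2\theta_\eps+\eps^2\mathcal I^2\gamma_\eps,
\]
where $\mathcal Ih=\int_0^{x_2}h(x_1,s)\dd s$. The entries $11$, $12$, $22$ of the two components of $R=L_\eps\varphi_\eps-L_0\varphi$ are
\begin{gather*}
2\eps\,\mathcal I\partial_1a_\eps,\qquad a_\eps-a+\tfrac\eps2\mathcal I\partial_1b_\eps,\qquad b_\eps-b,\\
\eps x_2\theta_\eps''+\eps^2\mathcal I^2\partial_{11}\gamma_\eps,\qquad \theta_\eps'-\theta'+\eps\,\mathcal I\partial_1\gamma_\eps,\qquad \gamma_\eps-\gamma.
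\end{gather*}
By \eqref{eq:moll} and the bounds on $\theta$, the $L^2$-norm of $R$ is at most $C\eps$ on $(I\setminus I_\eps)\times J$ and at most $C\sqrt\eps$ on $I_\eps\times J$. Since $\|k\|_{L^2(I_\eps\times J)}\le C\sqrt\eps\|k\|_1$ for all $k$, both estimates follow.
\end{proof}

The following lemma replaces the convergence of energies in our argument.

\begin{lemma}[Strain differences as test functions]\label{lem:tangent}
For $z_\eps\in\St_\eps$ and $z\in\St_0$, let
\[
\omega_\eps(z_\eps,z)=\inf_{\delta\in X_\eps}\big(\|G_\eps(z_\eps)-G_0(z)-H_\eps(\delta|P_\eps z_\eps)\|+|\ell_\eps(\delta)|\big).
\]
If \eqref{eq:displ} holds, then $\omega_\eps(z_\eps,z)\to0$. Moreover, every $\Sigma_\eps\in\HH$ satisfying \eqref{eq:weak} at $z_\eps$ fulfills
\begin{equation}\label{eq:divcurl}
|\la\Sigma_\eps,G_\eps(z_\eps)-G_0(z)\ra|\le(1+\|\Sigma_\eps\|)\,\omega_\eps(z_\eps,z).
\end{equation}
\end{lemma}

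\begin{proof}
By Lemma \ref{lem:recovery} there are $r_\eps\in\St_\eps$ with $r_\eps\to z$. Let $\delta_\eps=z_\eps-r_\eps$. By \eqref{eq:L4}, $P_\eps\delta_\eps\to0$ in $L^4$ and $\ell_\eps(\delta_\eps)\to0$. Lemma \ref{lem:uniform}(iii) yields
\[
G_\eps(z_\eps)-H_\eps(\delta_\eps|P_\eps z_\eps)=G_\eps(r_\eps)-\big(\tfrac12P_\eps\delta_\eps\otimes P_\eps\delta_\eps,0\big)\to G_0(z).
\]
This shows the first claim. Estimate \eqref{eq:divcurl} follows by testing \eqref{eq:weak} with $\delta$.
\end{proof}

\subsection{Quantitative comparison}
Let $\eps\in(0,\eps_0]$. For $k\in W^{1,2}(S)$, we will use the inequalities
\begin{equation}\label{eq:elem}
\|hk\|_{L^2}\le C\|h\|_1\|k\|_{W^{1,2}},\qquad \|k\|_{L^2}\le C\|\partial_1k\|_{-1}\ \text{ if }k=0\text{ on }\Gamma.
\end{equation}
The first holds since $h\in L^\infty(I;L^2(J))$ and $k\in L^2(I;L^\infty(J))$. For the second, test $\partial_1k$ with an $x_1$-primitive of $k$. We also need a decomposition of displacements of the type used in \cite{Griso}.

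\begin{lemma}[In-plane displacements]\label{lem:decomp}
For each $u\in W^{1,2}(S;\R^2)$ with $u=0$ on $\Gamma$ there is $\eta\in W^{1,2}_0(I)$ such that
\[
\|u_1-\overline{u_1}+x_2\eta'\|_{L^2}+\|u_2-\eta\|_{L^2}\le C\eps\|E^\eps u\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Let $\rho(x_2)=\frac32-6x_2^2$, so that $\overline\rho=1$ and $\rho=0$ on $\partial J$, and set $\eta=\overline{\rho u_2}$. The bound on $u_2-\eta$ is Poincar\'e's inequality on $J$. Integration by parts in $x_2$ gives $\eta'+12\,\overline{x_2u_1}=2\eps\,\overline{\rho(E^\eps u)_{12}}$. It therefore remains to estimate $u_1-\overline{u_1}-12x_2\overline{x_2u_1}$, which is the error of the $L^2(J)$-projection of $u_1$ onto affine functions.

The field $\tilde u(x_1,\eps x_2)=(u_1,u_2/\eps)(x)$ satisfies $e(\tilde u)(x_1,\eps x_2)=E^\eps u(x)$. We cover $S_\eps$ by squares of side $\eps$ contained in it, with overlap at most two. On each square, the Korn--Poincar\'e inequality provides an infinitesimal rigid motion $r$ with $\|\tilde u-r\|_{L^2}\le C\eps\|e(\tilde u)\|_{L^2}$. As $r_1$ is affine in $x_2$, summation over the squares concludes the proof.
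\end{proof}

\begin{lemma}[Comparison of states]\label{lem:compare}
Let $z_\eps=(y_\eps,w_\eps)\in\St^\Lambda_\eps$ and $z\in\St_0^\Lambda$. Set $D=G_\eps(z_\eps)-G_0(z)$ and $\tilde D=L_\eps z_\eps-L_0z$, and let $D_K$ be their common second component. With $C=C_\Lambda$, we have
\begin{itemize}
\item[(i)] $\|P_\eps z_\eps-P_0z\|_{W^{1,2}}\le C(\|D_K\|_{L^2}+\eps)$ and $\|P_\eps z_\eps-P_0z\|_{L^2}\le C\|D_K\|_{-1}$,
\item[(ii)] $\|D\|\le C(\|\tilde D\|+\eps)$ and $C^{-1}\|\tilde D\|_{-1}\le\|D\|_{-1}\le C\|\tilde D\|_{-1}$,
\item[(iii)] $\|y_\eps-y\|_{L^2}+\|w_\eps-w\|_{W^{1,2}}\le C(\|D\|_{-1}+\eps)$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\pi=P_\eps z_\eps-P_0z$ vanishes on $\Gamma$ and satisfies $\partial_1\pi=D_Ke_1$ and $\|\partial_2\pi\|_{L^2}\le C\eps$. Together with \eqref{eq:elem}, this gives (i). Next, $D-\tilde D=(\frac12(P_\eps z_\eps+P_0z)\odot\pi,0)$. Thus, $\|D-\tilde D\|\le C\|\pi\|_{L^4}$, and $\|D-\tilde D\|_{-1}\le C\|\pi\|_{L^2}$ by \eqref{eq:elem}. Hence, (ii) follows from (i).

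The bound on $w_\eps-w$ follows from (i) and \eqref{eq:kin}. The function $u=y_\eps-y$ vanishes on $\Gamma$ and satisfies $\|E^\eps u\|_{L^2}\le C$. As $\partial_1u_1$ is an entry of $\tilde D$, we get $\|u_1\|_{L^2}\le C\|D\|_{-1}$. Lemma \ref{lem:decomp} then gives $\|\eta'\|_{L^2}\le C(\|D\|_{-1}+\eps)$, and therefore the same bound for $\eta$ and $u_2$.
\end{proof}

Although the recovery error is of order $\sqrt\eps$, one-dimensional stresses solve the two-dimensional equilibrium equations up to order $\eps$.

\begin{lemma}[Consistency]\label{lem:cons}
Suppose that $f_\eps=f$ and $g_\eps=g$. Let $z\in\St_0^\Lambda$, and let $\Sigma$ be $s$-balanced at $z$ with $\|\Sigma\|_1\le\Lambda$. Then, for all $p\in L^4(S;\R^2)$ and $\psi\in X_\eps$,
\[
|\la\Sigma,H_\eps(\psi|p)\ra-s\ell_\eps(\psi)|\le C_\Lambda\big(\eps+\|p-P_0z\|_{L^2}\big)|\psi|_\eps.
\]
If $\Sigma$ does not depend on $x_2$ and $g=0$, the summand $\eps$ can be omitted.
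\end{lemma}

\begin{proof}
Let $\Sigma=(N,M)$, $\psi=(u,v)$ with $|\psi|_\eps=1$, and $\pi=P_\eps\psi$. By \eqref{eq:internal} and \eqref{eq:kin},
\[
\la\Sigma,H_\eps(\psi|p)\ra=\int_SN_{11}\partial_1u_1+\mathcal B(\pi)+\int_SN_{11}(p_1-w')\pi_1,
\]
where
\[
\mathcal B(\pi)=\int_SN_{11}w'\pi_1+\frac1{12}\int_S\big(M_{11}\partial_1\pi_1+2M_{12}\partial_1\pi_2\big).
\]
By \eqref{eq:elem}, the third term is bounded by $C\|p-P_0z\|_{L^2}$. For the first term, we integrate by parts and use Lemma \ref{lem:decomp} and \eqref{eq:balance}:
\begin{align*}
\int_SN_{11}\partial_1u_1&=-\int_S\partial_1N_{11}\,(\overline{u_1}-x_2\eta')+O(\eps)\\
&=s\int_I(g_1\overline{u_1}+g_2\eta)+O(\eps)=s\int_Sg\cdot u+O(\eps).
\end{align*}
Here, we used that $\overline{x_2N_{11}}\in W^{2,2}(I)$ and $\eta\in W^{1,2}_0(I)$. For the second term, note that $\overline\pi=(\overline v',\overline{\pi_2})$ with $\overline v\in W^{2,2}_0(I)$ and $\overline{\pi_2}\in W^{1,2}_0(I)$. Hence, \eqref{eq:balance} gives $\mathcal B(\overline\pi)=s\int_Sfv$. As $\pi-\overline\pi$ vanishes on $\Gamma$, integration by parts in $x_1$ and \eqref{eq:kin} yield
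\[
|\mathcal B(\pi-\overline\pi)|\le C\|\pi-\overline\pi\|_{L^2}\le C\|\partial_2\pi\|_{L^2}\le C\eps.
\]
This proves the estimate. If $\Sigma$ does not depend on $x_2$ and $g=0$, then $N_{11}$ is constant, and both $\int_SN_{11}\partial_1u_1$ and $\mathcal B(\pi-\overline\pi)$ vanish.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

We set $\mathbb T=\M$ if $\C_R$ is nondegenerate, and $\mathbb T=\V^1_W$ otherwise. Then $\M=\mathbb T\oplus\ker\C_R$. Thus, for each $\zeta\in\St_0$ there is a unique $\zeta^\circ\in\St_0$ with $\DD_0(\zeta,\zeta^\circ)=0$ and $G_0(\zeta^\circ)\in\mathbb T\times\mathbb T$ a.e. It differs from $\zeta$ at most in the variables $b$ and $\gamma$.

\subsection{Solutions in 2D and 1D}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
The map $G_\eps$ is weakly sequentially continuous by the compact embedding of $W^{1,2}(S)$ into $L^4(S)$. Hence, minimizers in \eqref{eq:scheme} exist by Lemma \ref{lem:uniform}(iv) and the direct method. For any weak solution, \eqref{eq:EI} follows by testing \eqref{eq:weak} with $\dot z$.

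\smallskip\noindent\emph{Step 1: Positive definite viscosity.} By Lemma \ref{lem:V} and the Picard--Lindel\"of theorem, $\dot z=V_\eps(z)$ has a unique local $C^1$-solution with $z(0)=z^0$. It stays in some $\St^\Lambda_\eps$ by \eqref{eq:EI}, and it is therefore global.

Recall from \cite{AGS} that a curve of maximal slope is a locally absolutely continuous curve satisfying
\[
\tfrac{\rm d}{{\rm d}t}\phi_\eps(z)\le-\tfrac12|z'|^2_{\DD_\eps}-\tfrac12|\partial\phi_\eps|^2_{\DD_\eps}(z)\quad\text{a.e.},
\]
where $|z'|_{\DD_\eps}$ is the metric derivative and $|\partial\phi_\eps|_{\DD_\eps}$ is the local slope. By Lemma \ref{lem:V}, absolute continuity with respect to $\DD_\eps$ and to $|\cdot|_\eps$ coincide. By Lemma \ref{lem:uniform}, $\DD_\eps(z,z+\varphi)=(\varphi,\varphi)_z^{1/2}+O(|\varphi|_\eps^2)$. Consequently,
\[
|z'|^2_{\DD_\eps}=(\dot z,\dot z)_z,\qquad |\partial\phi_\eps|^2_{\DD_\eps}(z)=(V_\eps(z),V_\eps(z))_z,\qquad \tfrac{\rm d}{{\rm d}t}\phi_\eps(z)=-(V_\eps(z),\dot z)_z.
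\]
The above inequality is thus equivalent to $\dot z=V_\eps(z)$.

\smallskip\noindent\emph{Step 2: Degenerate viscosity.} Let $\eps=0$ and let $\C_R$ be degenerate. The tensor
\[
\tilde\C_Rq=\C_Rq+(\C_Wq)_{22}\,\C_W(e_2\otimes e_2)
\]
is symmetric and positive definite, and it agrees with $\C_R$ on $\mathbb T$. By \eqref{eq:internal}, the strain of a weak solution for $\C_R$ takes values in $\mathbb T\times\mathbb T$. Hence, such a solution starts from $(z^0)^\circ$ and is also a weak solution for $\tilde\C_R$. This shows uniqueness. Conversely, consider the solution for $\tilde\C_R$ starting from $(z^0)^\circ$. By \eqref{eq:internal}, both $h=(\C_Wm)_{22}$ and $h=(\C_W\kappa)_{22}$ satisfy $h+Q_W(e_2\otimes e_2)\dot h=0$ with $h(0)=0$. Thus, the strain stays in $\mathbb T\times\mathbb T$, and we have found a weak solution for $\C_R$.
\end{proof}

\subsection{Passage from 2D to 1D}

\begin{proof}[Proof of Theorem \ref{thm:conv}(i),(ii)]
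Let $F_\eps=G_\eps(Z_\eps)$ and $p_\eps=P_\eps Z_\eps$. If $\tau_\eps>0$, let $\hat F_\eps$ be the piecewise affine interpolation of the values $F_\eps(n\tau_\eps)$, and otherwise let $\hat F_\eps=F_\eps$. We set
\[
U_\eps=\C_{R,\eps}^{1/2}\hat F_\eps,\qquad \Sigma_\eps=\C_{W,\eps}F_\eps+\C_{R,\eps}^{1/2}\dot U_\eps.
\]
For a.e.\ $t$, the stress $\Sigma_\eps(t)$ satisfies \eqref{eq:weak} at $Z_\eps(t)$. In the discrete case, this is the Euler--Lagrange equation of \eqref{eq:scheme}.

\smallskip\noindent\emph{Step 1: Compactness.} By \eqref{eq:EI}, or by comparing $Z^n$ with $Z^{n-1}$ in \eqref{eq:scheme}, the function $t\mapsto\phi_\eps(Z_\eps(t))$ is nonincreasing. Together with Lemma \ref{lem:uniform}(iv), the same argument gives
\[
\sup_{t\ge0}\|F_\eps(t)\|+\int_0^\infty\|\dot U_\eps\|^2\dd t\le C.
\]
In particular, $\|U_\eps-\C_{R,\eps}^{1/2}F_\eps\|\le C\sqrt{\tau_\eps}$, and \eqref{eq:moduli} yields
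\begin{equation}\label{eq:UF}
\sup_{t\ge0}\|U_\eps(t)-\C_R^{1/2}F_\eps(t)\|\to0.
\end{equation}
Along a subsequence, $U_\eps\wto U$ in $W^{1,2}(0,T;\HH)$ and $F_\eps\wto F$ in $L^2(0,T;\HH)$ for all $T>0$. Then $U_\eps(t)\wto U(t)$ for every $t$, $U=\C_R^{1/2}F$ a.e., and $\Sigma_\eps\wto\Sigma:=\C_WF+\C_R^{1/2}\dot U$ in $L^2(0,T;\HH)$.

Fix $t\ge0$. By \eqref{eq:UF}, every weak cluster point $\zeta$ of $Z_\eps(t)$ satisfies $\C_R^{1/2}G_0(\zeta)=U(t)$. Hence, $\tilde z(t):=\zeta^\circ$ does not depend on the choice of $\zeta$. By Proposition \ref{prop:comp}, the displacements of $Z_\eps(t)$ converge to those of $\tilde z(t)$, and $Z_\eps(t)\wto\tilde z(t)$ in the nondegenerate case. Since $\C_R^{1/2}$ is injective on $\mathbb T$, we have $G_0(\tilde z)\in W^{1,2}(0,T;\HH)$. Lemma \ref{lem:uniform}(ii)--(iv) then gives $\tilde z\in W^{1,2}(0,T;\St_0)$. Moreover, $\tilde z(0)=(z^0)^\circ$.

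\smallskip\noindent\emph{Step 2: Identification of the limit.} Let $\varphi\in X_0$, and let $\varphi_\eps$ be given by Lemma \ref{lem:recovery}. By \eqref{eq:L4} and dominated convergence, $H_\eps(\varphi_\eps|p_\eps)\to H_0(\varphi|P_0\tilde z)$ strongly in $L^2(0,T;\HH)$. We integrate \eqref{eq:weak} over an arbitrary time interval and pass to the limit. As $X_0$ is separable, this shows that $\Sigma(t)$ is $1$-balanced at $\tilde z(t)$ for a.e.\ $t$.

In the degenerate case, the range of $\C_R^{1/2}$ is orthogonal to $e_2\otimes e_2$, so \eqref{eq:internal} implies $F\in\mathbb T\times\mathbb T$ a.e. In both cases, the identity $\C_R^{1/2}F=U=\C_R^{1/2}G_0(\tilde z)$ now gives $F=G_0(\tilde z)$. Thus, $\tilde z$ is a weak solution with datum $z^0$. By uniqueness, $\tilde z=z$ and the whole sequence converges. This proves (i).

\smallskip\noindent\emph{Step 3: Decay of the defect.} Let $D_\eps=F_\eps-F$. The function $t\mapsto\omega_\eps(Z_\eps(t),z(t))$ is measurable, as the infimum can be taken over a countable set. It is bounded by $\|D_\eps(t)\|\le C$ and tends to zero pointwise by Lemma \ref{lem:tangent}. Since $\Sigma_\eps$ is bounded in $L^2(0,T;\HH)$, \eqref{eq:divcurl} yields $\la\Sigma_\eps,D_\eps\ra\to0$ in $L^1(0,T)$. Using also $D_\eps\wto0$, we obtain for all $\alpha,t\ge0$
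\[
\int_0^te^{2\alpha s}\la\Sigma_\eps-\Sigma,D_\eps\ra\dd s\to0.
\]
By \eqref{eq:moduli}, $\Sigma_\eps-\Sigma=\C_WD_\eps+\C_R^{1/2}(\dot U_\eps-\dot U)+o(1)$ in $L^2(0,T;\HH)$. By \eqref{eq:UF}, $\C_R^{1/2}D_\eps=U_\eps-U+o(1)$ uniformly in time. Therefore,
\[
\la\Sigma_\eps-\Sigma,D_\eps\ra=\|D_\eps\|_W^2+\tfrac12\tfrac{\rm d}{{\rm d}t}\|U_\eps-U\|^2+o(1)\quad\text{in }L^1(0,T).
\]
An integration by parts leads to
\begin{equation}\label{eq:defect}
e^{2\alpha t}\|D_\eps(t)\|_R^2-\|D_\eps(0)\|_R^2+2\int_0^te^{2\alpha s}\big(\|D_\eps\|_W^2-\alpha\|D_\eps\|_R^2\big)\dd s\to0.
\end{equation}
For $\alpha=\beta$ the integrand is nonnegative, and the estimate in (ii) follows.

\smallskip\noindent\emph{Step 4: Strong convergence.} Let $d_0=0$. In view of Step 3, only the degenerate case remains. By \eqref{eq:defect} with $\alpha=0$, we have $D_\eps\to0$ in $L^2(0,T;\HH)$, and thus $\phi_\eps(Z_\eps)\to\phi_0(z)$ in $L^1(0,T)$. For $0<h<t$, monotonicity of the energy gives
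\[
\limsup_{\eps\to0}\phi_\eps(Z_\eps(t))\le\frac1h\int_{t-h}^t\phi_0(z(s))\dd s.
\]
Letting $h\to0$ and using \eqref{eq:L4}, we get $\limsup_\eps\|F_\eps(t)\|_W\le\|F(t)\|_W$. The $22$-entries of $\C_WF(t)$ vanish, and the $11$- and $12$-entries of $F_\eps(t)$ converge weakly to those of $F(t)$ by Step 1. Hence, $\la\C_WF(t),F_\eps(t)\ra\to\|F(t)\|_W^2$, and we conclude that $\|D_\eps(t)\|_W\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}(iii)]
The energies of the iterates $Z^n_\eps$ are bounded. Along a diagonal subsequence, $Z^n_\eps\wto Z^n_0$ for all $n$. For $\eps\ge0$, let $F^n_\eps=G_\eps(Z^n_\eps)$ and
\[
\Sigma^n_\eps=\C_{W,\eps}F^n_\eps+\tau^{-1}\C_{R,\eps}(F^n_\eps-F^{n-1}_\eps).
\]
As in \cite{FM22}, we use a mutual recovery sequence. Given $\varphi_0\in X_0$, take $\varphi_\eps$ from Lemma \ref{lem:recovery}, and set $Y_\eps=G_\eps(Z^n_\eps+\varphi_\eps)-F^n_\eps$ for $\eps\ge0$. By Lemma \ref{lem:uniform}(iii) and \eqref{eq:L4}, $Y_\eps\to Y_0$ strongly. The minimality of $Z^n_\eps$ means that
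\[
\la\Sigma^n_\eps,Y_\eps\ra+\tfrac12\la(\C_{W,\eps}+\tau^{-1}\C_{R,\eps})Y_\eps,Y_\eps\ra-\ell_\eps(\varphi_\eps)\ge0.
\]
As $\Sigma^n_\eps\wto\Sigma^n_0$, this inequality also holds for $\eps=0$. Thus, $Z^n_0$ solves \eqref{eq:scheme}.

Let $D^n_\eps=F^n_\eps-F^n_0$. Lemma \ref{lem:tangent} and $D^n_\eps\wto0$ give $\la\Sigma^n_\eps-\Sigma^n_0,D^n_\eps\ra\to0$, and hence
\[
\tau\|D^n_\eps\|_W^2+\|D^n_\eps\|_R^2-\la\C_RD^{n-1}_\eps,D^n_\eps\ra\to0.
\]
Consequently, $\|D^{n-1}_\eps\|_R\to0$ implies $D^n_\eps\to0$. We conclude by induction.
\end{proof}

\subsection{Error estimates}
In this subsection, the moduli and the forces do not depend on $\eps$. In particular, $\C_R$ is nondegenerate. We write $z_\eps=Z_{\eps,0}$ and
\[
F_\eps=G_\eps(z_\eps),\qquad F=G_0(z),\qquad D=F_\eps-F,\qquad p_\eps=P_\eps z_\eps,\qquad p=P_0z.
\]
Then $\dot F_\eps=H_\eps(\dot z_\eps|p_\eps)$, $\dot F=H_0(\dot z|p)$, and $\Sigma_\eps-\Sigma=\C_WD+\C_R\dot D$.

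\begin{proof}[Proof of Theorem \ref{thm:rates}(i),(ii)]
Since $W^{1,2}(I)$ is an algebra and $\hat z_0$ is smooth, we have $L_0(z^0-\hat z_0)\in\HH^1$. Thus, data satisfying \eqref{eq:data} exist by Lemmas \ref{lem:recovery} and \ref{lem:compare}(ii). For any such data, all solutions stay in $\St^\Lambda_\eps$ for a fixed $\Lambda$, and $|\dot z_\eps|_\eps\le C$ by Lemma \ref{lem:V}.

\smallskip\noindent\emph{Step 1: Regularity of the limit.} The stress $\C_R\dot F+\C_WF$ is $1$-balanced at $z(t)$. The solution in Lemma \ref{lem:reg} is linear in $(\Psi,s)$. Hence, $F$ solves a linear equation $\dot F=A(t)F+h(t)$ in $\HH$, where the bounded operators $A(t)$ and the elements $h(t)$ depend continuously on $t$ and satisfy
\[
\|A(t)\Psi+h(t)\|_1\le C(\|\Psi\|_1+1)\qquad\text{for all }\Psi\in\HH^1.
\]
The Picard iterates $F_j$ of this equation converge to $F$ in $C([0,T];\HH)$. By induction, they satisfy $1+\|F_j(t)\|_1\le(1+\|F(0)\|_1)e^{Ct}$. As $\|\cdot\|_1$ is lower semicontinuous on $\HH$, so does $F$. With Lemma \ref{lem:reg}, we get
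\begin{equation}\label{eq:regular}
\|F\|_1+\|\dot F\|_1+\|\Sigma\|_1+\|L_0\dot z\|_1\le C\quad\text{on }[0,T].
\end{equation}

\smallskip\noindent\emph{Step 2: Strains.} Fix $t\in[0,T]$. By \eqref{eq:weak}, \eqref{eq:regular}, and Lemmas \ref{lem:cons} and \ref{lem:compare}(i),
\begin{equation}\label{eq:galerkin}
|\la\Sigma_\eps-\Sigma,H_\eps(\psi|p_\eps)\ra|\le C(\eps+\|D\|_{-1})|\psi|_\eps\qquad\text{for all }\psi\in X_\eps.
\end{equation}
Let $\varphi\in X_0$ with $\|L_0\varphi\|_1\le C$, and let $\varphi_\eps$ satisfy \eqref{eq:recovery}. We apply Lemma \ref{lem:compare}(i) to the pair $z_\eps,z$ and to the pair $\hat z_\eps+\varphi_\eps,\hat z_0+\varphi$. This gives
\begin{equation}\label{eq:approx}
\|H_\eps(\varphi_\eps|p_\eps)-H_0(\varphi|p)\|\le C(\sqrt\eps+\|D\|).
\end{equation}
Now choose $\varphi=\dot z$, $\psi=\dot z_\eps-\varphi_\eps$, and $Y=H_\eps(\psi|p_\eps)$. Then $\|\dot D-Y\|\le C(\sqrt\eps+\|D\|)$ by \eqref{eq:approx}, and $|\psi|_\eps\le C\|Y\|$ by Lemma \ref{lem:uniform}(ii). Using \eqref{eq:galerkin}, we obtain
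\[
\|Y\|_R^2=\la\Sigma_\eps-\Sigma,Y\ra-\la\C_WD+\C_R(\dot D-Y),Y\ra\le C(\sqrt\eps+\|D\|)\|Y\|.
\]
Hence, $\|\dot D\|\le C(\sqrt\eps+\|D\|)$. By Gronwall's lemma and \eqref{eq:data},
\begin{equation}\label{eq:strong}
\|D\|+\|\dot D\|+\|\Sigma_\eps-\Sigma\|\le C\sqrt\eps\quad\text{on }[0,T].
\end{equation}

\smallskip\noindent\emph{Step 3: Duality.} Fix $t\in[0,T]$ and $\Psi\in\HH^1$ with $\|\Psi\|_1\le1$. By Lemma \ref{lem:reg}, there is $\varphi\in X_0$ such that, with $Y_0=H_0(\varphi|p)$, the field $\Theta=\Psi-\C_RY_0$ is $0$-balanced at $z(t)$. Moreover, $\|L_0\varphi\|_1+\|Y_0\|_1+\|\Theta\|_1\le C$. Let $\varphi_\eps$ satisfy \eqref{eq:recovery}, and set $Y_\eps=H_\eps(\varphi_\eps|p_\eps)$. Since $\la\dot F,\Theta\ra=0$, we have
\[
\la\dot D,\Psi\ra=\la\dot F_\eps,\Theta\ra+\la\Sigma_\eps-\Sigma,Y_\eps\ra+\la\Sigma_\eps-\Sigma,Y_0-Y_\eps\ra-\la D,\C_WY_0\ra.
\]
The first term is bounded by $C(\eps+\|D\|_{-1})$ due to Lemma \ref{lem:cons} with $s=0$ and $\psi=\dot z_\eps$. The second satisfies the same bound by \eqref{eq:galerkin}. The third is bounded by $C\eps$ due to \eqref{eq:approx} and \eqref{eq:strong}, and the fourth is bounded by $C\|D\|_{-1}$. Taking the supremum over $\Psi$, we get $\|\dot D\|_{-1}\le C(\eps+\|D\|_{-1})$. By Gronwall's lemma and \eqref{eq:data},
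\begin{equation}\label{eq:weakrate}
\|D\|_{-1}+\|\dot D\|_{-1}\le C\eps\quad\text{on }[0,T].
\end{equation}
Estimates \eqref{eq:strong} and \eqref{eq:weakrate} and Lemma \ref{lem:compare} prove (i) and (ii) for $\tau=0$.

\smallskip\noindent\emph{Step 4: Time discretization.} Let $\tau>0$ and $v^n=(Z^n-Z^{n-1})/\tau$. By minimality and Lemma \ref{lem:V},
\[
c\tau|v^n|_\eps^2\le\phi_\eps(Z^{n-1})-\phi_\eps(Z^n)\le C\tau|v^n|_\eps,
\]
so that $|v^n|_\eps\le C$. By Lemma \ref{lem:uniform}(ii),(iii),
\[
\big\|\tau^{-1}\big(G_\eps(Z^n)-G_\eps(Z^{n-1})\big)-H_\eps(v^n|P_\eps Z^n)\big\|\le C\tau.
\]
Comparing the Euler--Lagrange equation of \eqref{eq:scheme} with \eqref{eq:V}, we find $|v^n-V_\eps(Z^n)|_\eps\le C\tau$. The piecewise affine interpolation $\hat Z$ of $(Z^n)_n$ stays in $\St_\eps^\Lambda$ and satisfies $|\hat Z-Z_{\eps,\tau}|_\eps\le C\tau$. Hence, $|\partial_t\hat Z-V_\eps(\hat Z)|_\eps\le C\tau$ by Lemma \ref{lem:V}. Gronwall's lemma yields $|Z_{\eps,\tau}(t)-z_\eps(t)|_\eps\le C\tau$ on $[0,T]$, uniformly in $\eps$. In view of Lemma \ref{lem:uniform}(i)--(iii), this concludes the proof.
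\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rates}(iii)]
We take $T=1$. As $D(0)=0$, the estimates of the previous proof apply.

\smallskip\noindent\emph{Step 1: The one-dimensional solution.} Let $X^\flat\subset X_0$ be the closed subspace where $\xi_2=0$ and $a,b,\gamma$ do not depend on $x_2$. For a state in $X^\flat$, we can solve \eqref{eq:V} with $X^\flat$ in place of $X_0$. The resulting stress does not depend on $x_2$, and since $g=0$, it satisfies the equation for all $\psi\in X_0$. Thus, $V_0$ maps $X^\flat$ into itself. Consequently, $z(t)\in X^\flat$ and $\Sigma$ does not depend on $x_2$.

At $t=0$ we have $M=\C_R\dot\kappa$, $M_{22}=0$, $M_{12}'=0$, and $M_{11}''=12$. The boundary conditions give $\int_I\dot\kappa\in\U^1$, whereas $M_{22}=0$ gives $\int_I\dot\kappa\in\V^1_R$. Hence, $\int_I\dot\kappa=0$ and $\int_IM=0$. It follows that $M_{12}=0$ and
\[
\dot\gamma(0)=M_{11}(0)\,\big(\C_R^{-1}(e_1\otimes e_1)\big)_{22}.
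\]
As $M_{11}(0)$ is strictly convex with zero mean, it is positive at one of the endpoints of $I$. The map $t\mapsto\dot\gamma(t)$ is continuous in $L^2(I)$ and bounded in $W^{1,2}(I)$ by \eqref{eq:regular}. Thus, $\dot\gamma$ is jointly continuous up to the boundary. For small times, it has a fixed sign and is bounded away from zero near that endpoint. For small $t$ and $\eps$, we conclude that
\begin{equation}\label{eq:layer}
\|\dot\gamma(t)\|_{L^2(I_\eps)}\ge c\sqrt\eps,\qquad \|\gamma(t)\|_{L^2(I_\eps)}\ge ct\sqrt\eps.
\end{equation}

\smallskip\noindent\emph{Step 2: The boundary layer.} Fix $\rho\in C_c^\infty(J)$ with $\overline\rho=1$. Let $\kappa_\eps=K_\eps z_\eps$ and $k=\overline{\rho(\kappa_\eps)_{22}}$. By \eqref{eq:kin}, $\eps k=-\overline{\partial_2\rho\,(p_\eps)_2}$. Hence,
\[
k\in W^{1,2}_0(I),\qquad \eps k'=-\overline{\partial_2\rho\,\big((\kappa_\eps)_{12}-\theta'\big)}.
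\]
Poincar\'e's inequality gives $\|k\|_{L^2(I_\eps)}\le\eps\|k'\|_{L^2(I)}\le C\|D\|$. Since also $\|k-\gamma\|_{L^2(I)}\le C\|D\|$, we get $\|\gamma\|_{L^2(I_\eps)}\le C\|D\|$. This argument is linear, so it applies equally to the time derivatives. By \eqref{eq:layer}, for small $t$ and $\eps$,
\begin{equation}\label{eq:lower}
\|D(t)\|\ge ct\sqrt\eps,\qquad \|\dot D(t)\|\ge c\sqrt\eps.
\end{equation}

\smallskip\noindent\emph{Step 3: The deflection.} As $F(0)=D(0)=0$, estimates \eqref{eq:regular}, \eqref{eq:strong}, and \eqref{eq:weakrate} give $\|F\|_1\le Ct$, $\|D\|\le Ct\sqrt\eps$, and $\|D\|_{-1}\le Ct\eps$. Therefore, the three terms
\[
\la\C_WF,\dot D\ra,\qquad \la\C_W\dot F,D\ra,\qquad \la\C_WD,\dot D\ra
\]
are $O(t\eps)$. By the last assertion of Lemma \ref{lem:cons}, also $\la\Sigma_\eps-\Sigma,\dot F_\eps\ra=O(t\eps)$. Testing \eqref{eq:weak} with the velocities, we obtain
\begin{align*}
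\ell_0(\dot z)-\ell_\eps(\dot z_\eps)&=\la\Sigma,\dot F\ra-\la\Sigma_\eps,\dot F_\eps\ra=-\la\Sigma,\dot D\ra+O(t\eps)\\
&=-\la\dot F,\Sigma_\eps-\Sigma\ra+O(t\eps)=\la\dot D,\Sigma_\eps-\Sigma\ra+O(t\eps)=\|\dot D\|_R^2+O(t\eps).
\end{align*}
By \eqref{eq:lower}, the right-hand side is at least $c\eps$ for small $t$. As $f=1$ and $g=0$, integration in time yields $\int_S(w-w_{\eps,0})(t)\ge ct\eps$.
\end{proof}

\subsection{The compatibility condition}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
\emph{Step 1: Sufficiency.} We decompose every strain as $F=F^r+U$ with $F^r\in\V^0_W\times\V^1_W$ and $U\in\U^0\times\U^1$ a.e. Under \eqref{eq:H}, this decomposition is orthogonal with respect to both $\C_W$ and $\C_R$. Along a weak solution, \eqref{eq:internal} therefore gives
\[
0=\la\Sigma,U\ra=\|U\|_W^2+\tfrac12\tfrac{\rm d}{{\rm d}t}\|U\|_R^2.
\]
For relaxed data we have $z(0)=(z^0)^\circ=z^0$. Hence, $U(0)=0$ and $U$ vanishes identically. Then $m,\dot m\in\V^0_W\subset\V^0_R$ and $\kappa,\dot\kappa\in\V^1_W\subset\V^1_R$, which implies \eqref{eq:KV}. By the same orthogonality, the functional in \eqref{eq:scheme} equals
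\[
\phi^{\rm KV}+\tfrac1{2\tau}\DD^{\rm KV}(\cdot,Z^{n-1})^2+\tfrac12\|U\|_W^2+\tfrac1{2\tau}\|U-U^{n-1}\|_R^2.
\]
As $U$ can be chosen independently of the displacements, the claim on time-discrete solutions follows by induction.

\smallskip\noindent\emph{Step 2: Necessity.} Assume (b). We take zero forces and boundary data, fix $h\in W^{1,2}_0(I)\setminus\{0\}$, and consider the relaxed datum with displacements $(h,0,0,h)$. Note that $h'$ is not constant. Testing \eqref{eq:balance} for the law \eqref{eq:KV} with the velocities, we find
\[
\phi^{\rm KV}(z(t))+\int_0^t\!\!\int_S\Big(Q^0_R(\dot m)+\tfrac1{12}Q^1_R(\dot\kappa)\Big)=\phi^{\rm KV}(z^0)=\phi_0(z^0).
\]
We compare this with \eqref{eq:EI}. Since $Q^i_*\le Q_*$, equality must hold in each term. Thus, $z(t)$ is relaxed for all $t$, and
\begin{equation}\label{eq:both}
\dot m\in\V^0_W\cap\V^0_R,\qquad \dot\kappa\in\V^1_W\cap\V^1_R\qquad\text{a.e.}
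\end{equation}

Suppose that the line $\V^0_W$ is not contained in $\V^0_R$. Then $\dot m=0$ by \eqref{eq:both}. Hence, $m=h'q^0$ for all times, where $q^0\in\V^0_W$ and $q^0_{11}=1$. This gives $N_{11}=Q_W(q^0)h'$, which contradicts $(\overline{N_{11}})'=0$. Therefore, $\V^0_W\subset\V^0_R$.

Suppose now that the plane $\V^1_W$ is not contained in $\V^1_R$. Then $\V^1_W\cap\V^1_R=\V^0_W$. By \eqref{eq:both}, both $\kappa(t)-\kappa(0)$ and $\dot\kappa(t)$ lie in $\V^0_W\subset\V^0_R$, so they do not contribute to $M_{12}$. We have $\kappa(0)=h'q^1$, where $q^1\in\V^1_W$, $q^1_{11}=0$, and $q^1_{12}=1$. Thus, $2M_{12}=Q_W(q^1)h'$, which contradicts $(\overline{M_{12}})'=0$. This proves \eqref{eq:H}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} {\sc L.~Ambrosio, N.~Gigli, G.~Savar\'e}: \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. Birkh\"auser, Basel, 2005.

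\bibitem{BFM} {\sc R.~Badal, M.~Friedrich, L.~Machill}: Derivation of a von K\'arm\'an plate theory for thermoviscoelastic solids. arXiv:2312.07196.

\bibitem{Ciarlet} {\sc P.~G.~Ciarlet}: \emph{The Finite Element Method for Elliptic Problems}. North-Holland, Amsterdam, 1978.

\bibitem{FS} {\sc G.~A.~Francfort, P.~M.~Suquet}: Homogenization and mechanical dissipation in thermoviscoelasticity. \emph{Arch. Ration. Mech. Anal.} {\bf 96} (1986), 265--293.

\bibitem{FHMP} {\sc L.~Freddi, P.~Hornung, M.~G.~Mora, R.~Paroni}: One-dimensional von K\'arm\'an models for elastic ribbons. \emph{Meccanica} {\bf 53} (2018), 659--670.

\bibitem{FK} {\sc M.~Friedrich, M.~Kru\v z\'ik}: Derivation of von K\'arm\'an plate theory in the framework of three-dimensional viscoelasticity. \emph{Arch. Ration. Mech. Anal.} {\bf 238} (2020). arXiv:1902.10037.

\bibitem{FM22} {\sc M.~Friedrich, L.~Machill}: Derivation of a one-dimensional von K\'arm\'an theory for viscoelastic ribbons. \emph{NoDEA Nonlinear Differential Equations Appl.} {\bf 29} (2022). arXiv:2108.05132.

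\bibitem{FM23} {\sc M.~Friedrich, L.~Machill}: One-dimensional viscoelastic von K\'arm\'an theories derived from nonlinear thin-walled beams. \emph{Calc. Var. Partial Differential Equations} {\bf 62} (2023). arXiv:2204.10032.

\bibitem{Griso} {\sc G.~Griso}: Decompositions of displacements of thin structures. \emph{J. Math. Pures Appl.} {\bf 89} (2008), 199--223.

\bibitem{Licht} {\sc C.~Licht}: Thin linearly viscoelastic Kelvin--Voigt plates. \emph{C. R. M\'ecanique} {\bf 341} (2013), 697--700.

\bibitem{MN} {\sc O.~V.~Motygin, S.~A.~Nazarov}: Justification of the Kirchhoff hypotheses and error estimation for two-dimensional models of anisotropic and inhomogeneous plates, including laminated plates. \emph{IMA J. Appl. Math.} (2000), 1--28.

\bibitem{NR} {\sc S.~Neukamm, K.~Richter}: Derivation of a bending model for rods from finite viscoelasticity. Preprint, 2026. arXiv:2611.04584.

\bibitem{PS} {\sc G.~Panasenko, R.~Stavre}: Asymptotic solution for a visco-elastic thin plate: quasistatic and dynamic cases. \emph{Mathematics} {\bf 11} (2023), 2847.

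\bibitem{SS} {\sc E.~Sandier, S.~Serfaty}: Gamma-convergence of gradient flows with applications to Ginzburg--Landau. \emph{Comm. Pure Appl. Math.} {\bf 57} (2004), 1627--1672.

\bibitem{TOL} {\sc Y.~Terapabkajornded, S.~Orankitjaroen, C.~Licht}: Asymptotic model of linearly visco-elastic Kelvin--Voigt type plates via Trotter theory. \emph{Adv. Difference Equ.} (2019). doi:10.1186/s13662-019-2104-6.

\bibitem{TOLW} {\sc Y.~Terapabkajornded, S.~Orankitjaroen, C.~Licht, T.~Weller}: Asymptotic modeling of viscoelastic thin plates and slender beams, a unifying approach. \emph{C. R. M\'ecanique} {\bf 352} (2024), 201--222.

\end{thebibliography}

\end{document}
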